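\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rmd}{\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Convergence of unadjusted Hamiltonian Monte Carlo\\ for short-range particle systems in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

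\begin{document}
\maketitle

\begin{abstract}
We study unadjusted Hamiltonian Monte Carlo for $n$ particles with finite-range interactions at fixed density. We prove that the relative entropy per particle with respect to the Gibbs measure becomes arbitrarily small with a step size and a number of steps that do not depend on $n$, and that the bias of the invariant measure vanishes with the step size uniformly in $n$. The rate is logarithmic. It holds at every density and temperature, including at phase coexistence, with no assumption of weak coupling, convexity or a functional inequality. Potentials of Lennard-Jones type are covered after a safeguard against overlaps and overcrowding. The chain admits no dimension-free contraction. The proof uses instead its entropy production together with the local conservation of momentum by the Verlet integrator.
\end{abstract}

\section{Introduction}

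Hamiltonian Monte Carlo (HMC) \cite{Duane} samples a measure $\mu(\rmd x)\propto e^{-U(x)}\rmd x$ by alternating velocity randomizations with short runs of Hamiltonian dynamics. In large systems the Metropolis correction is often dropped, because it forces the step size $h$ to shrink like $n^{-1/4}$ even for $n$ independent particles \cite{Beskos}. The resulting method, \emph{unadjusted HMC}, is a form of thermostatted molecular dynamics (MD) \cite{AT}. In practice the same step size is used for a thousand particles and for a billion. Intensive quantities, such as the pressure or the energy per particle, are read off after a number of steps that does not grow with the system.

Bou-Rabee and Schuh \cite{BS} expressed the hope that the discretization error of intensive observables in MD is \emph{dimension-free}, that is, independent of $n$. Building on the coupling of \cite{BEZ}, they proved this for confined particles with weak mean-field interactions. Later work treats general chains that converge in a Wasserstein distance \cite{DE}, targets with a logarithmic Sobolev inequality \cite{CDMS}, and low-dimensional marginals of targets with weak or sparse interactions and good convexity or isoperimetric properties \cite{CCNW1,LZ,CCNW2}. For mean-field models, logarithmic Sobolev inequalities uniform in $n$ are now known well beyond weak coupling \cite{BBD,Mon26}.

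In all of this work, a dimension-free error bound comes from a dimension-free relaxation rate. The systems actually simulated in MD have no such rate. Each particle interacts with its neighbours at order one, and the volume grows with $n$. Density fluctuations of long wavelength relax arbitrarily slowly, even in the ideal gas, and several phases may coexist. Meanwhile the integrator makes an error proportional to $n$ at every step. One may therefore fear that these errors accumulate in the slow modes, so that for fixed $h$ a large enough system settles in a wrong macroscopic state.

We prove that this does not happen. Let $\T$ be a $d$-dimensional torus of volume $n/\bar\rho$, with $\bar\rho>0$ fixed, and let
\begin{equation}\label{eq:U}
U(x)=\int_\T u(x-y)\,\rmd y,\qquad x=(x^1,\dots,x^n)\in\T^n .
\end{equation}
The energy density $u(x-y)$ depends on the particles within distance one of $y$. We assume only that $u$ and its first three derivatives are bounded. The bounds may be arbitrarily large, so the inverse temperature can be absorbed in $u$. Let $\mu_h$ be the invariant measure of unadjusted HMC and let $\cH$ denote relative entropy. We show that, for small $h$,
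\begin{equation}\label{eq:intro}
\sup_n\ \frac1n\,\cH(\mu_h|\mu)\le C\big(\log(1/h)\big)^{-1/(18d)} .
\end{equation}
From a macroscopically homogeneous initial condition, the same accuracy is reached after a number of steps independent of $n$ (Theorem~\ref{thm:main}). Consequently, ergodic averages of intensive observables approach their thermodynamic values uniformly in $n$ (Theorem~\ref{thm:obs}), and the equation of state is computed correctly at every density and temperature (Theorem~\ref{thm:pressure}). Theorem~\ref{thm:pair} transfers the result on observables to pair potentials with a singular core and an attractive well. As far as we know, these are the first guarantees for a discretized sampler of a fluid that are uniform in its size.

The proof has two parts. First, an entropy production estimate shows that the Fisher information per particle is small. Hence the system is locally in equilibrium, but possibly at a density that varies in space. Fisher information cannot exclude this, since a slowly varying density profile has extensive relative entropy and almost no Fisher information. Second, we use that the Verlet integrator obeys an \emph{exact} local balance of momentum. The change of the density in one step is a centred term plus a double divergence of a stress tensor, so the discretization error reaches a mode of wave number $k$ only with a factor $|k|^2$. In local equilibrium the stress is the thermodynamic pressure, which is a nondecreasing function of the density. This makes the $H^{-1}$ norm of the density a Lyapunov function, up to errors that are small uniformly in the volume.

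The result has three limitations. The rate in \eqref{eq:intro} is far weaker than the polynomial rates available in the settings above, and we do not claim that it is sharp. Pair potentials have to be modified on rare configurations. Thermostats that refresh the velocities only partially are not treated.

\subsection*{Other work and origin of the tools}
For fixed $n$, expansions of the bias in $h$ are classical, see \cite{LMS}, but their constants depend on $n$. Free energy dissipation at all temperatures goes back to Holley \cite{Holley}, and was applied to Hamiltonian systems with noise in \cite{FFL}. The replacement of local averages by functions of the density, and the use of the $H^{-1}$ norm, come from the theory of hydrodynamic limits \cite{GPV,Var,CY}. The microscopic stress is that of Irving and Kirkwood \cite{IK}. Its identification with the pressure by deforming the container appears in \cite{Var,Uch}, and the regularity of the pressure in \cite{DM,Ruelle}. We prove the quantitative versions that we need. Our entropy production estimate is a variant of the modified entropy inequalities of \cite{Mon24,CDMS}, and we use it as in the Fisher information bounds of \cite{BCESZ}. What is new is the combination of these tools with the discrete balance law, which yields bounds uniform in both volume and time for a chain that does not preserve $\mu$.

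\subsection*{Outline}
Section~\ref{sec:prelim} introduces the algorithm, the model and the Lyapunov function. Section~\ref{sec:main} states the results. Section~\ref{sec:est} collects five estimates, which are proved in Section~\ref{sec:proofest} and combined in Section~\ref{sec:proofmain}. Pair potentials are treated in the appendix.

\section{Preliminaries}\label{sec:prelim}

Fix $d\ge1$ and $\bar\rho>0$, and let $\T=(\R/S\mathbb Z)^d$ with $|\T|=S^d=n/\bar\rho$ and $S\ge4$. We write $\av{F}=|\T|^{-1}\int_\T F$, and $\|F\|_p=(\E\av{|F|^p})^{1/p}$ for random fields on $\T$. The norm $|\cdot|$ is Euclidean, and $|a|_4=(\sum_j|a_j|^4)^{1/4}$ for $a_j\in\R^d$. The open ball of radius $r$ is $B_r$. Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $d$, $\bar\rho$ and the constant $L$ below.

Let $\cI(\nu|\mu)=\int|\nabla\log(\rmd\nu/\rmd\mu)|^2\rmd\nu$ be the Fisher information and $\gamma$ the standard Gaussian measure on $\R^{dn}$. We use the following standard facts; see \cite{BGL} for the first three. The fourth is the dual form of Finner's inequality \cite{Finner}.
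\begin{itemize}
\item[(F1)] $\nu(F)\le\cH(\nu|\mu)+\log\mu(e^F)$.
\item[(F2)] $\mathcal W_2(\eta,\gamma)^2\le2\cH(\eta|\gamma)\le\cI(\eta|\gamma)$, where $\mathcal W_2$ is the $L^2$-Wasserstein distance.
\item[(F3)] The uniform measure on a product of intervals or circles of length $\ell$ satisfies $\cH\le\ell^2\cI$. Such inequalities tensorize. Multiplying the reference measure by $e^V$ multiplies the constant by at most $e^{\sup V-\inf V}$.
\item[(F4)] If $\Pi$ is a finite product of probability measures and each coordinate lies in at most $d$ of the index sets $J_i$, then the marginals satisfy $\sum_i\cH(\eta_{J_i}|\Pi_{J_i})\le d\,\cH(\eta|\Pi)$.
\end{itemize}

\subsection{Hamiltonian Monte Carlo method}

Let $T>0$ and $h>0$ with $T/h\in\mathbb N$. Start from $(q_0,p_0)=(x,\xi)$. For $t\in h\mathbb N_0$ put $\bar p=p_t-\frac h2\nabla U(q_t)$ and
\begin{equation}\label{eq:verlet}
q_{t+s}=q_t+s\bar p\ \ (0<s\le h),\qquad p_{t+s}=\bar p\ \ (0<s<h),\qquad p_{t+h}=\bar p-\tfrac h2\nabla U(q_{t+h}).
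\end{equation}
This interpolates the velocity Verlet scheme. One step of unadjusted HMC maps $x$ to $q_T$, where $\xi\sim\gamma$ is drawn independently of the past. We denote the transition kernel by $\pi_h$ and the chain by $(\mathbf X_k)$. The choice $h=T$ is the unadjusted Langevin algorithm.

\subsection{Short-range particle model}

A function of finite point configurations $\omega=(\omega_1,\dots,\omega_k)$ in $\R^d$ is \emph{local} if it is measurable, symmetric, and depends only on the points in $B_1$. The number of these points is $\#(\omega)$. For $x\in\T^n$ and $y\in\T$, $x-y$ is the configuration of the points $x^i-y$, represented in $[-S/2,S/2)^d$. The target is $\mu\propto e^{-U}$ on $\T^n$, with $U$ as in \eqref{eq:U}. Let $L\ge1$.

\begin{assumption}\label{a1}
$u$ is local, $u(\emptyset)=0$ and $|u|\le L$.
\end{assumption}
\begin{assumption}\label{a2}
For every $k$, $u$ is of class $\mathcal C^3$ on $(\R^d)^k$, and for all $a,b\in(\R^d)^k$,
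\[
|Du[a]|\le L|a|,\qquad|D^2u[a,b]|\le L|a||b|,\qquad|D^3u[a,a,b]|\le L|a|_4^2|b| .
\]
\end{assumption}

Put $L_1=L|B_1|$. Apply these bounds to the particles in $y+B_1$, integrate over $y$ and use the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{eq:Ubounds}
|\nabla_iU|\le L_1,\qquad|D^2U[a,b]|\le L_1|a||b|,\qquad|D^3U[a,a,b]|\le L_1|a|_4^2|b| .
\end{equation}
The \emph{stress density} is the matrix
\begin{equation}\label{eq:sigma}
\sigma(\omega)=-u(\omega)\Id-\sum_j\nabla_ju(\omega)\otimes\omega_j .
\end{equation}
By the assumptions,
\begin{equation}\label{eq:sqrt}
|\sigma|+|u|+\sum_j|\nabla_ju|\le C\sqrt{\#}\le C\,\# .
\end{equation}

\begin{remark}[Examples]\label{rem:ex}
Let $0\le\theta\le1$ be smooth, supported in $B_1$ and equal to one on $B_{1/2}$. Set $N(\omega)=\sum_j\theta(\omega_j)^4$. H\"older's inequality gives
\[
|DN[a]|\le CN^{3/4}|a|_4,\qquad|D^2N[a,b]|\le CN^{1/2}|a|_4|b|_4,\qquad|D^3N[a,a,b]|\le C|a|_4^2|b| .
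\]
By the chain rule, $u=c(1-e^{-N})$ satisfies both assumptions. This is a smooth Widom--Rowlinson model, which has coexisting phases for $d\ge2$ and large $c$ \cite{GH}.

Next, let $v$ be any local function with $v(\emptyset)=0$ that depends only on the points in $B_{1/2}$ and is $\mathcal C^3_b$ for each number of points. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For any $M\ge1$ and $c\in\R$,
\begin{equation}\label{eq:sat}
u=\chi(N/M)\,v+c\,\big(1-\chi(N/M)\big)
\end{equation}
satisfies both assumptions, because $v$ involves at most $2M$ points when $N\le2M$. Thus every smooth finite-range interaction is covered, once it is modified where a unit ball holds more than $M$ particles.
\end{remark}

We call a law $\nu$ on $\T^n$ \emph{admissible} if it is exchangeable and has a positive $\mathcal C^1$ density. With $\mathsf m$ the uniform law on $\T^n$, set
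\[
\mathcal A(\nu)=\frac{\cH(\nu|\mathsf m)+\cI(\nu|\mathsf m)}n+\frac1{|\T|^2}\sum_{k\in\frac{2\pi}S\mathbb Z^d\setminus\{0\}}\frac{\int|\sum_je^{\mathrm ik\cdot x^j}|^2\,\nu(\rmd x)}{|k|^2(1+|k|^2)^d}.
\]
The last term measures the macroscopic inhomogeneity of $\nu$.

\begin{remark}[Initial conditions]\label{rem:init}
For $\nu=\mathsf m$ the numerator equals $n$, so $\mathcal A(\mathsf m)\le C$ when $d\ge3$. In any dimension, if $n$ is a $d$-th power, place the particles on a cubic lattice in random order and add independent standard Gaussian displacements. The density is at most $C^n/n!$ and $\cI(\nu|\mathsf m)\le dn$. The numerator is at most $n\min(1,|k|^2)$, plus $n^2$ on the reciprocal lattice. Hence again $\mathcal A(\nu)\le C$.
\end{remark}

\subsection{Construction of the Lyapunov function}\label{sec:lyap}

Fix $\ell\ge1$ with $S/(\ell+2)\in\mathbb N$. Let $K^\square=\ell^{-d}1_{[-\ell/2,\ell/2)^d}$ on $\T$. Let $K$ be the convolution of $K^\square$ with the periodized probability density proportional to $\exp(-\sqrt{1+|y|^2/\ell})$. Then $\int K=1$ and
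\begin{equation}\label{eq:K}
|\nabla K|\le\ell^{-1/2}K,\qquad K^\square/C\le K\le\ell^{-d},\qquad\sup_{|z|\le1}\int|K(\cdot-z)-K^\square|\le C\ell^{-1/2}.
\end{equation}
In particular $K(y+z)\le e^{|z|}K(y)$. Define the coarse-grained fields
\[
\rho_x(y)=\sum_iK(y-x^i),\quad\rho^\square_x(y)=\sum_iK^\square(y-x^i),\quad\sigma^\square_x(y)=\int K^\square(y-y')\sigma(x-y')\,\rmd y'.
\]
Let $w_x$ be the mean-zero solution of $-\Delta w_x=\rho_x-\bar\rho$, and put
\[
\Phi(x)=\tfrac12\av{|\nabla w_x|^2}.
\]
The Fourier transform of $K$ is at most $C(1+|k|^2)^{-d/2}$ in modulus, so $\nu(\Phi)\le C\mathcal A(\nu)$.

\section{Main results}\label{sec:main}

Throughout, we suppose that
\begin{equation}\label{eq:T}
T\le1,\qquad L_1T^2\le1/20,\qquad T/h\in\mathbb N .
\end{equation}
For an admissible initial law $\nu$ and $m\in\mathbb N$ steps, put
\[
\delta=h+\frac{1+\mathcal A(\nu)}{mT^2},\qquad\mathcal R(\delta)=\big(\log(1/\delta)\big)^{-1/(18d)} .
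\]

\subsection{Dimension-free entropy bounds for unadjusted HMC}

\begin{theorem}[Convergence in entropy per particle]\label{thm:main}
Suppose that Assumptions~\ref{a1} and~\ref{a2} and \eqref{eq:T} hold. There are $C<\infty$ and $\delta_0\in(0,1/e)$, depending only on $d$, $L$ and $\bar\rho$, with the following property. For all $n$, all admissible $\nu$ and all $m$ with $\delta\le\delta_0$,
\[
\frac1m\sum_{k=0}^{m-1}\frac{\cH(\nu\pi_h^k|\mu)}n\le C\mathcal R(\delta),\qquad\frac{\cH(\nu\pi_h^m|\mu)}n\le C\mathcal R(\delta)+CmTh^2 .
\]
\end{theorem}

\begin{corollary}[Asymptotic bias]\label{cor:bias}
Under the same assumptions, $\pi_h$ has a unique invariant law $\mu_h$. For $h<\delta_0$ and all $n$, it satisfies $\cH(\mu_h|\mu)\le C\mathcal R(h)\,n$.
\end{corollary}

Both are proved in Section~\ref{sec:pf1}. For the initial laws of Remark~\ref{rem:init}, the choice $m=\lceil T^{-2}h^{-1/2}\rceil$ makes both bounds of Theorem~\ref{thm:main} tend to zero with $h$. Any accuracy per particle is therefore reached with a number of gradient evaluations independent of $n$.

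\begin{remark}
A particle moves by $O(1)$ per step on average. A configuration and its translate by half a period thus stay at $\ell^1$-distance at least $n(S/2-Cm)$ in expectation, under any coupling. So the dimension-free Wasserstein contraction of \cite{BS} fails here for every $u$. For the same reason, $m$ must grow with $S$ if the initial density is macroscopically inhomogeneous.
\end{remark}

\begin{remark}
The logarithm comes only from the constant $\Gamma$ in Lemma~\ref{lem:local}, a worst-case logarithmic Sobolev constant for a box of side $\ell$. Suppose that the canonical measures in boxes and tori have constants polynomial in the side length, uniformly in the particle number and the boundary condition. Then the same proof gives a power of $\delta$.
\end{remark}

\subsection{Dimension-free bounds for ergodic averages of intensive observables}

For a bounded local function $g$, define the intensive observable $\bar g$ and its ergodic average by
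\[
\bar g(x)=\av{g(x-\cdot)},\qquad A_m\bar g=\frac1m\sum_{k=0}^{m-1}\bar g(\mathbf X_k).
\]
The convex functions $\Lambda_n(t)=|\T|^{-1}\log\mu(e^{t|\T|\bar g})$ have a limit $\Lambda$ as $n\to\infty$, by Lemma~\ref{lem:free} applied to $u$ and to $u-t(g-g(\emptyset))$. The set of equilibrium values of $\bar g$ is the interval
\[
J_g=[\Lambda'(0-),\Lambda'(0+)].
\]
It is the single point $\lim_n\mu(\bar g)$ unless $\bar g$ detects a first-order transition. For the energy, by convexity, such a transition occurs at no more than countably many temperatures.

\begin{theorem}[Error of ergodic averages]\label{thm:obs}
Suppose that Assumptions~\ref{a1} and~\ref{a2} and \eqref{eq:T} hold, and let $g$ be bounded and local. For every $\epsilon>0$ there are $n_0$ and $\delta_1>0$, depending only on $d,u,g,\bar\rho$ and $\epsilon$, such that
\begin{equation}\label{eq:obs}
\E_\nu\big[\dist(A_m\bar g,J_g)\big]\le\epsilon\qquad\text{whenever }n\ge n_0\text{ and }\delta\le\delta_1 .
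\end{equation}
If $J_g$ is a single point, then $\delta_1$ can be chosen so that, for all $n$,
\[
|\E_\nu[A_m\bar g]-\mu(\bar g)|\le\epsilon\ \text{ if }\delta\le\delta_1,\qquad|\mu_h(\bar g)-\mu(\bar g)|\le\epsilon\ \text{ if }h<\delta_1 .
\]
\end{theorem}

For the pressure there is no exceptional case. Let $P(\bar\rho)$ be the thermodynamic pressure, defined in Lemma~\ref{lem:pressure}, and let $\mathsf P(x)=\bar\rho\,\Id+\av{\sigma(x-\cdot)}$ be its virial estimator.

\begin{theorem}[Equation of state]\label{thm:pressure}
In the setting of Theorem~\ref{thm:main},
\[
\E_\nu\big|A_m\mathsf P-P(\bar\rho)\Id\big|\le C\big(\mathcal R(\delta)+S^{-1/3}\big)^{1/2}.
\]
\end{theorem}

Both theorems are proved in Section~\ref{sec:pf2}.

\subsection{Pair potentials}

Let $W\in\mathcal C^3(\R^d\setminus\{0\})$ be even and vanish outside a compact subset of $B_{1/4}$. Suppose that either $W\ge0$, or $W(z)\ge c|z|^{-a}$ near the origin for some $c>0$ and $a>d$. After a change of units, this includes the smoothly truncated Lennard-Jones potential at any temperature. Put $U^W(x)=\sum_{i<j}W(x^i-x^j)$, and define $\Lambda^W_n$, $\Lambda^W$ and $J^W_g$ as above, using the measure $\mu^W\propto e^{-U^W}$.

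\begin{theorem}[Safeguarded pair potentials]\label{thm:pair}
Let $g$ be local with $|g|\le1$. The limit $\Lambda^W$ exists on $[-1,1]$. For every $\epsilon>0$ there is an energy density $u$, independent of $n$ and satisfying Assumptions~\ref{a1} and~\ref{a2} for some $L$, such that:
\begin{itemize}
\item[(i)] $U(x)=U^W(x)$ if no two particles are closer than $\epsilon$ and no unit ball contains more than $1/\epsilon$ particles;
\item[(ii)] for some $n_0$ and $\delta_1>0$, unadjusted HMC run with $U$ and \eqref{eq:T} satisfies \eqref{eq:obs} with $J_g^W$ in place of $J_g$.
\end{itemize}
\end{theorem}

The proof is in the appendix.

\section{Estimates for the Gibbs measure and the dynamics}\label{sec:est}

Assumptions~\ref{a1} and~\ref{a2} and \eqref{eq:T} are in force, except in Lemma~\ref{lem:free}, which needs only Assumption~\ref{a1}.

\subsection{Equilibrium estimates}

For a bounded region $B\subset\R^d$ and $\omega\in B^k$, let
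\[
U_B(\omega)=\int_Bu(\omega-y)\,\rmd y,\qquad Z(B,k)=\frac1{k!}\int_{B^k}e^{-U_B}.
\]
Let $\mu_{B,k}$ be the probability measure on $B^k$ proportional to $e^{-U_B}$. Let $Z_\T=\frac1{n!}\int_{\T^n}e^{-U}$.

\begin{lemma}[Free energy]\label{lem:free}
There is a convex function $f$ on $[0,\infty)$ with $|f(\rho)-\rho\log\rho|\le C\rho$ and the following property. For all $\ell\ge1$, $k\ge0$ and $B=(\Id+D)[0,\ell)^d$, where $D$ is a matrix with $|D|\le1/2$,
\[
\big|\log Z(B,k)+|B|f(k/|B|)\big|\le C\ell^{-1/3}(\ell^d+k).
\]
Moreover, $\big|\log Z_\T+|\T|f(\bar\rho)\big|\le CS^{-1/3}n$.
\end{lemma}

\begin{lemma}[Pressure]\label{lem:pressure}
The function $f$ is $\mathcal C^1$ on $(0,\infty)$. The pressure $P(\rho)=\rho f'(\rho)-f(\rho)$, with $P(0)=0$, is nondecreasing and $C$-Lipschitz, and $|P(\rho)-\rho|\le C\sqrt\rho$. For a cube $B$ of side $\ell\ge1$ and $\omega\in B^k$, let
\[
Y_B(\omega)=\int_B\sigma(\omega-y)\,\rmd y+\big(k-|B|P(k/|B|)\big)\Id .
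\]
Then, for $0<t\le1/2$,
\begin{equation}\label{eq:expmom}
\log\mu_{B,k}\big(e^{t|Y_B|/d}\big)\le C(t^2+\ell^{-1/3})(\ell^d+k).
\end{equation}
Finally, put $\Psi(\rho)=(\rho-\bar\rho)(P(\rho)-P(\bar\rho))$ and $\tilde f(\rho)=f(\rho)-f(\bar\rho)-f'(\bar\rho)(\rho-\bar\rho)$. Then
\begin{equation}\label{eq:Psi}
0\le\tilde f\le\Psi/\bar\rho,\qquad\rho^2\le C(1+\Psi(\rho)),\qquad|f(\rho)-f(\rho')|\le C|\rho-\rho'|^{1/2}(1+\rho+\rho').
\end{equation}
\end{lemma}

In the next three lemmas, $\nu$ is admissible, $x\sim\nu$ and $\iota=\cI(\nu|\mu)/n$. The scale $\ell$ is as in Section~\ref{sec:lyap} and exceeds a constant $\ell_0(d,L,\bar\rho)$. We put $\Gamma=\ell^2\exp(2L(\ell+2)^d)$.

\begin{lemma}[Local equilibrium]\label{lem:local}
We have
\begin{align}
\cH(\nu|\mu)/n&\le C\big(\E\av{\tilde f(\rho_x^\square)}+\ell^{-1/3}+\Gamma\iota\big),\label{eq:locH}\\
\big\|\sigma_x^\square-(P(\rho_x^\square)-\rho_x^\square)\Id\big\|_1&\le C\big(\ell^{-1/6}+\ell^{1/6}\Gamma\iota\big).\label{eq:locS}
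\end{align}
\end{lemma}

\subsection{Estimates for one step of the chain}

\begin{lemma}[Entropy production]\label{lem:fisher}
For $0\le t\le T$, the law $\nu_t$ of $q_t$ is admissible, and
\begin{equation}\label{eq:inter}
\cI(\nu_t|\mu)+\E\,\cI\big(\mathrm{Law}(p_t|q_t)\,\big|\,\gamma\big)\le Cn(\iota+h^2).
\end{equation}
With $\mathcal L(\nu)=\cH(\nu|\mu)+\frac{T^2}8\cI(\nu|\mu)$,
\begin{equation}\label{eq:diss}
\cH(\nu\pi_h|\mu)\le\cH(\nu|\mu)+CTh^2n,\qquad\mathcal L(\nu\pi_h)\le\mathcal L(\nu)-\tfrac{T^2}{16}\cI(\nu|\mu)+CTh^2n .
\end{equation}
\end{lemma}

\begin{lemma}[Virial inequality]\label{lem:virial}
We have
\[
\nu\pi_h(\Phi)-\nu(\Phi)\le T^2\Big(-\tfrac14\,\E\av{\Psi(\rho_x)}+C\ell^{-1/18}+C\ell\,\Gamma(\iota+h^2)\Big).
\]
\end{lemma}

\section{Proof of results from Section~\ref{sec:est}}\label{sec:proofest}

\begin{proof}[Proof of Lemma~\ref{lem:free}]
Adding a point changes $U_B$ by at most $C_0=2L_1$. Hence
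\begin{equation}\label{eq:ratio}
e^{-C_0}\frac{|B|}{k+1}\le\frac{Z(B,k+1)}{Z(B,k)}\le e^{C_0}\frac{|B|}{k+1}.
\end{equation}
Let $\Xi(B,\lambda)=\sum_ke^{\lambda k}Z(B,k)$. The quantity $a(B)=|B|^{-1}\log\Xi(B,\lambda)-e^\lambda$ equals $|B|^{-1}\log\E e^{-U_B}$ for a Poisson process of intensity $e^\lambda$.

Tile $[0,R)^d$ by translates of $B$, up to a remainder of volume $O(\ell R^{d-1})$, and replace the energy by the sum of the energies of the tiles. The error is at most $2L$ times the volume of the remainder and of the unit neighbourhoods of the tile boundaries. The tiles are independent, so $\limsup_{R\to\infty}|a([0,R)^d)-a(B)|\le C/\ell$. It follows that $a([0,R)^d)$ converges, and that there is a convex function $\psi$ with
\begin{equation}\label{eq:gc}
\big|\log\Xi(B,\lambda)-|B|\psi(\lambda)\big|\le C\ell^{d-1}\qquad\text{for all }\lambda\in\R,\ \ell\ge1/2 .
\end{equation}
By \eqref{eq:ratio}, $e^{\lambda-C_0}\le\psi(\lambda)\le e^{\lambda+C_0}$. Thus $f(\rho)=\sup_\lambda(\lambda\rho-\psi(\lambda))$ is $\rho\log\rho+O(\rho)$. The upper bound on $\log Z(B,k)$ follows from \eqref{eq:gc} and $Z(B,k)\le e^{-\lambda k}\Xi(B,\lambda)$.

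For the lower bound we may assume $k\ge1$. Cut $B$ into $J=\lceil\ell^{2/3}\rceil^d$ translates of a parallelepiped $B'$. Let $\mathcal N'$ have law $e^{\lambda j}Z(B',j)/\Xi(B',\lambda)$, with $\lambda$ chosen so that $\E\mathcal N'=k/J$. By \eqref{eq:ratio},
\[
e^{-C_0}k\le e^\lambda|B|\le e^{C_0}k,\qquad\E[\mathcal N'(\mathcal N'-1)]\le e^{2C_0}(k/J)^2 .
\]
The sum $\mathcal N$ of $J$ independent copies of $\mathcal N'$ therefore has mean $k$ and variance at most $Ck^2/J+k$. Its law is $e^{\lambda j}\tilde Z(j)/\Xi(B',\lambda)^J$, where $\tilde Z$ is the partition function for the sum of the energies of the tiles. This function also satisfies \eqref{eq:ratio}, and $\log\tilde Z(k)=\log Z(B,k)+O(\ell^{d-1/3})$.

Consequently $\mathbb P(\mathcal N=j)\le e^{2C_0|j-k|}\mathbb P(\mathcal N=k)$ for all $j$. Summing over $|j-k|\le(2\operatorname{Var}\mathcal N)^{1/2}$ and using Chebyshev's inequality gives
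\[
\log\mathbb P(\mathcal N=k)\ge-C\big(kJ^{-1/2}+\sqrt k\big)\ge-C\ell^{-1/3}(\ell^d+k).
\]
With \eqref{eq:gc} for $B'$ we obtain
\[
\log Z(B,k)\ge|B|\psi(\lambda)-\lambda k-C\ell^{-1/3}(\ell^d+k),
\]
and $|B|\psi(\lambda)-\lambda k\ge-|B|f(k/|B|)$. The claim for the torus holds because $U-U_{[0,S)^d}=O(S^{d-1})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pressure}]
Let $B$ be a cube of side $\ell$, let $k\ge1$, and put $V_B=\int_B\sigma(\omega-y)\,\rmd y$. For $|D|\le1/2$, only points with $|\omega_j-y|<2$ affect $u((\Id+D)(\omega-y))$. Taylor's formula and the assumptions give
\[
U_{(\Id+D)B}\big((\Id+D)\omega\big)=\det(\Id+D)\int_Bu\big((\Id+D)(\omega-y)\big)\rmd y=U_B(\omega)-D:V_B+O(|D|^2k).
\]
The free energy per particle, $\mathsf f(v)=vf(1/v)$, is convex and equals $-\log v+O(1)$. Put $v=|B|/k$. Changing variables in $Z((\Id+D)B,k)$ and applying Lemma~\ref{lem:free} yields
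\begin{equation}\label{eq:deform}
k\tr D+\log\mu_{B,k}(e^{D:V_B})=-k\big[\mathsf f(v\det(\Id+D))-\mathsf f(v)\big]+O\big(|D|^2k+\ell^{-1/3}(\ell^d+k)\big).
\end{equation}
Add these identities for $D=\pm t\,e_1\otimes e_1$, use $\E e^X\,\E e^{-X}\ge1$, and let $\ell\to\infty$ at fixed $v$. This gives
\[
0\le\mathsf f(v+tv)+\mathsf f(v-tv)-2\mathsf f(v)\le Ct^2 .
\]
Hence $\mathsf f$ is $\mathcal C^1$ and $0\le v^2\mathsf f''\le C$ in the sense of distributions. Since $P(\rho)=-\mathsf f'(1/\rho)$, we get $0\le P'\le C$. Convexity and $\mathsf f=-\log v+O(1)$ give $|\mathsf f'(v)|\le C/v$, so $|P(\rho)|\le C\rho$.

By convexity, the first term on the right of \eqref{eq:deform} is at most
\[
|B|P(k/|B|)\big(\det(\Id+D)-1\big)=|B|P(k/|B|)\tr D+O(|D|^2k).
\]
Therefore $\log\mu_{B,k}(e^{D:Y_B})\le C(|D|^2+\ell^{-1/3})(\ell^d+k)$. The function $e^{t|Y_B|/d}$ is bounded by the sum of $e^{D:Y_B}$ over the $2d^2$ matrices $D=\pm t\,e_i\otimes e_j$. This proves \eqref{eq:expmom}, which is trivial for $k=0$.

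By \eqref{eq:expmom} with $t=\ell^{-1/6}/2$, we have $\mu_{B,k}(|Y_B|)=o(|B|)$ as $\ell\to\infty$ at fixed density. By \eqref{eq:sqrt}, $|V_B|\le C\sqrt{k|B|}$. Together these give $|P(\rho)-\rho|\le C\sqrt\rho$, and hence the second claim in \eqref{eq:Psi}. The first claim follows from
\[
\tilde f(\rho)=\int_{\bar\rho}^\rho(\rho/s-1)P'(s)\,\rmd s,
\]
because $|\rho/s-1|\le|\rho/\bar\rho-1|$ for $s$ between $\rho$ and $\bar\rho$. The third follows from $f'=(P+f)/\rho=\log\rho+O(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
For $z\in\T$, consider the cubes $B(c)$ of side $\ell$ centred at the points $c\in z+(\ell+2)\mathbb Z^d$. Their complement $\cC=\cC(z)$ consists of corridors of width two. Let $k_c=\ell^d\rho_x^\square(c)$ be the number of particles in $B(c)$. Let $\cG$ be generated by the numbers $k_c$ and the configuration in $\cC$, and let $\nu^\cG$ and $\mu^\cG$ be the conditional laws.

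No unit ball meets two cubes, so $\mu^\cG=\bigotimes_c\mu_c$. The log-density of $\mu_c$ has oscillation at most $2L(\ell+2)^d$, and $\mu_c\le e^{C\ell^{d-1}}\mu_{B(c),k_c}$. By exchangeability, it makes no difference to the conditional entropy whether we also condition on the labels. Thus (F3) gives
\begin{equation}\label{eq:cond}
\E\,\cH(\nu^\cG|\mu^\cG)\le\Gamma\,\cI(\nu|\mu).
\end{equation}

\emph{Proof of \eqref{eq:locH}.} Regard $\nu$ and $\mu$ as laws of unordered configurations. For a region $A$, let $\varpi_A=\sum_k\frac1{k!}\rmd\omega_1\cdots\rmd\omega_k$ on configurations in $A$. Then $\Pi_A=e^{-|A|}\varpi_A$ is the Poisson law, and $\rmd\mu/\rmd\varpi_\T=e^{-U}/Z_\T$ on configurations of $n$ points. Successive conditioning gives
\[
\frac{\rmd\nu}{\rmd\varpi_\T}=\frac{\rmd\nu_\cC}{\rmd\varpi_\cC}\cdot\nu\big((k_c)_c\,\big|\,x\cap\cC\big)\cdot\frac{\rmd\nu^\cG}{\rmd\mu^\cG}\cdot\frac{e^{-U}}{Z^\cG},
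\]
where the normalization satisfies $\log Z^\cG=\sum_c\log Z(B(c),k_c)+O(n/\ell)$. The second factor is at most one. By Lemma~\ref{lem:free} and \eqref{eq:cond},
\begin{equation}\label{eq:Hdec}
\cH(\nu|\mu)\le\cH(\nu_\cC|\Pi_\cC)+\Gamma\cI(\nu|\mu)+\E\sum_c\ell^df(\rho_x^\square(c))-|\T|f(\bar\rho)+C\ell^{-1/3}n .
\end{equation}
We average this over $z$. Since $\av{\rho_x^\square}=\bar\rho$ and $\tilde f\ge0$, the two terms containing $f$ contribute at most $|\T|\,\E\av{\tilde f(\rho_x^\square)}+Cn/\ell$.

Every point of $\T$ lies in at most $d$ of the sets $\cC(z+(2j,\dots,2j))$ with $0\le j<\lfloor(\ell+2)/2\rfloor$. By (F4), the average of $\cH(\nu_\cC|\Pi_\cC)$ is therefore at most $(2d/\ell)\cH(\nu|\Pi_\T)$. Moreover,
\[
\cH(\nu|\Pi_\T)=\cH(\nu|\mu)-\nu(U)-\log Z_\T+|\T|\le\cH(\nu|\mu)+Cn .
\]
For $\ell\ge4d$ we can absorb the resulting multiple of $\cH(\nu|\mu)$ into the left side of \eqref{eq:Hdec}. This proves \eqref{eq:locH}.

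\emph{Proof of \eqref{eq:locS}.} Let $Y_c$ be $Y_{B(c)}$ evaluated at the particles in $B(c)$. Apply (F1) conditionally on $\cG$, and use \eqref{eq:expmom} and \eqref{eq:cond}. We get
\[
\frac td\,\E\sum_c|Y_c|\le\Gamma\cI(\nu|\mu)+C(t^2+\ell^{-1/3})n .
\]
The matrix $\ell^d[\sigma_x^\square-(P(\rho_x^\square)-\rho_x^\square)\Id](c)$ differs from $Y_c$ by at most $C\int\sqrt{\#(x-y)}\,\rmd y$, integrated over the points of $B(c)$ within distance one of its boundary. These layers have total volume $O(n/\ell)$. By the Cauchy--Schwarz inequality, the differences sum to $O(n\ell^{-1/2})$. Take $t=\ell^{-1/6}/2$ and average over $z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fisher}]
The map $(x,\xi)\mapsto(q_t,p_t)$ is a composition of shears. It is a volume-preserving $\mathcal C^2$ diffeomorphism, its inverse has bounded derivative, and $|p_t^i-\xi^i|\le C$. Hence $(q_t,p_t)$ has a positive $\mathcal C^1$ density $\phi_t$, and $\phi_t$ and $\nabla\phi_t$ have Gaussian decay in $p$. In particular $\nu_t$ is admissible.

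Let $(a_t,b_t)=(\nabla_q\log\phi_t,\nabla_p\log\phi_t)(q_t,p_t)$, and put
\[
\alpha_t=a_t+\nabla U(q_t),\qquad\beta_t=b_t+p_t .
\]
Then $\E|\alpha_0|^2=\cI(\nu|\mu)$ and $\beta_0=0$. Also,
\begin{equation}\label{eq:scores}
\nabla\log\frac{\rmd\nu_t}{\rmd\mu}(q_t)=\E[\alpha_t|q_t],\qquad\E\,\cI(\mathrm{Law}(p_t|q_t)|\gamma)=\E|\beta_t|^2 .
\end{equation}
Let $\Theta^2=\sum_i(1+|\xi^i|)^4$, so that $\E\Theta^2\le Cn$. The quantities $|p_t|$, $|p_t|_4^2$ and $|\nabla U|$ are all $O(\Theta)$.

A kick $p\mapsto p-s\nabla U(q)$ sends $(a,b)$ to $(a+s\nabla^2U\,b,b)$. A drift $q\mapsto q+sp$ sends $(a,b)$ to $(a,b-sa)$. Write $H_t=\nabla^2U(q_t)$. At grid times we obtain
\begin{align*}
\beta_{t+h}&=\beta_t-h\alpha_t-\tfrac{h^2}2H_t\beta_t+\big[\tfrac h2(\nabla U(q_t)-\nabla U(q_{t+h}))+\tfrac{h^2}2H_tp_t\big],\\
\alpha_{t+h}&=\alpha_t+\tfrac h2(H_t\beta_t+H_{t+h}\beta_{t+h})+\big[\nabla U(q_{t+h})-\nabla U(q_t)-\tfrac h2(H_tp_t+H_{t+h}p_{t+h})\big].
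\end{align*}
By \eqref{eq:Ubounds} and Taylor's formula, both brackets are $O(h^2\Theta)$.

Let $\alpha^*$ and $\beta^*$ be the maxima of $|\alpha_t|$ and $|\beta_t|$ over the grid times in $[0,T]$. Summing the recursions and using $L_1T^2\le1/20$, we find
\[
\beta^*\le2T\alpha^*+CTh\Theta,\qquad|\alpha_t-\alpha_0|\le\alpha^*/10+Ch\Theta .
\]
Hence $\alpha^*\le2|\alpha_0|+Ch\Theta$, and then
\[
|\alpha_T-\alpha_0|\le\tfrac15|\alpha_0|+Ch\Theta,\qquad|\beta_T+T\alpha_0|\le T\big(\tfrac3{10}|\alpha_0|+Ch\Theta\big).
\]
Adding these gives
\begin{equation}\label{eq:mixed}
|\alpha_T+\beta_T/T|\le\tfrac12|\alpha_0|+Ch\Theta .
\end{equation}
Between grid times, $\alpha$ and $\beta$ change by $O(h(|\alpha_0|+\Theta))$. So $|\alpha_t|+|\beta_t|\le C(|\alpha_0|+h\Theta)$ on $[0,T]$, and \eqref{eq:inter} follows from \eqref{eq:scores}.

In one Verlet step from $q$ to $q'=q+h\bar p$, the energy $U+|p|^2/2$ changes by
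\[
U(q')-U(q)-\tfrac h2\big(\nabla U(q)+\nabla U(q')\big)\cdot\bar p+\tfrac{h^2}8\big(|\nabla U(q')|^2-|\nabla U(q)|^2\big)=O(h^3\Theta^2).
\]
Put $\mathcal D=\E\,\cH(\mathrm{Law}(p_T|q_T)|\gamma)$. Volume preservation and the chain rule for entropy give
\begin{equation}\label{eq:balance}
\cH(\nu\pi_h|\mu)+\mathcal D=\cH(\phi_T|\mu\otimes\gamma)\le\cH(\nu|\mu)+CTh^2n .
\end{equation}
This implies the first bound in \eqref{eq:diss}.

Integration by parts gives $\E[b_T|q_T]=0$, so $\E[\beta_T|q_T]=\E[p_T|q_T]$. By (F2), the mean square of this vector is at most $2\mathcal D$. Now \eqref{eq:scores} and \eqref{eq:mixed} yield
\[
\cI(\nu\pi_h|\mu)^{1/2}\le\tfrac12\cI(\nu|\mu)^{1/2}+Ch\sqrt n+\sqrt{2\mathcal D}/T .
\]
Hence $\cI(\nu\pi_h|\mu)\le\frac12\cI(\nu|\mu)+Ch^2n+8\mathcal D/T^2$. Multiply by $T^2/8$ and add \eqref{eq:balance}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:virial}]
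Write $\rho_t=\rho_{q_t}$, $w=w_x$, $Q=1+\|\rho_0\|_2$ and $\kappa=\iota+h^2$. Let $\tau$ be the trapezoidal measure on $[0,T]$, with mass $h/2$ at the endpoints and mass $h$ at the other grid times. Then $\int(T-t)\tau(\rmd t)=T^2/2$.

\medskip\noindent\textbf{Step 1: the balance law.}
For a smooth function $v$ on $\T$, Taylor's formula along the broken line \eqref{eq:verlet} reads
\begin{align*}
\sum_i\big(v(q_T^i)-v(x^i)\big)={}&T\sum_i\nabla v(x^i)\cdot\xi^i+\int_0^T(T-t)\sum_ip_t^i\cdot\nabla^2v(q_t^i)p_t^i\,\rmd t\\
&-\int(T-t)\sum_i\nabla v(q_t^i)\cdot\nabla_iU(q_t)\,\tau(\rmd t).
\end{align*}
We rewrite the force term. With $\omega=q-y'$, we have $\sum_j\nabla_ju(\omega)=-\nabla_{y'}[u(q-y')]$. Expand $\nabla v(y'+\omega_j)$ around $y'$ and integrate by parts. This gives
\[
\sum_i\nabla v(q^i)\cdot\nabla_iU(q)=\int_\T\Big(\Delta v(y')u(\omega)+\sum_j\int_0^1\nabla^2v(y'+s\omega_j):\big(\nabla_ju(\omega)\otimes\omega_j\big)\rmd s\Big)\rmd y'.
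\]
Taking $v=K(y-\cdot)$, we obtain the exact identity
\begin{equation}\label{eq:law}
\rho_T-\rho_0=-T\dv\mathsf j+\tfrac{T^2}2\dv\dv\Sigma,
\end{equation}
where $\mathsf j(y)=\sum_iK(y-x^i)\xi^i$ and, with $\omega=q_t-y'$,
\begin{align*}
\Sigma&=\frac2{T^2}\int_0^T(T-t)\Sigma_t^{\rm kin}\,\rmd t+\frac2{T^2}\int(T-t)\Sigma_t^{\rm pot}\,\tau(\rmd t),\\
\Sigma_t^{\rm kin}(y)&=\sum_iK(y-q_t^i)\,p_t^i\otimes p_t^i,\\
\Sigma_t^{\rm pot}(y)&=-\int_\T\Big(K(y-y')u(\omega)\Id+\sum_j\int_0^1K(y-y'-s\omega_j)\,\rmd s\ \nabla_ju(\omega)\otimes\omega_j\Big)\rmd y'.
\end{align*}
Define the errors
\[
E_t^{\rm kin}=\Sigma_t^{\rm kin}-\rho_t\Id,\qquad E_t^{\rm pot}=\Sigma_t^{\rm pot}-(P(\rho_t)-\rho_t)\Id .
\]

\medskip\noindent\textbf{Step 2: pointwise bounds.}
Let $R(y)=\sum_iK(y-x^i)e^{3|\xi^i|}$. Since $K\le1$, we have $\E[R^2|x]\le C(\rho_0^2+\rho_0)$, so $\|R\|_2\le CQ$. For $s,t\le T$,
\[
|p_t^i-\xi^i|\le\int|\nabla_iU(q_{t'})|\,\tau(\rmd t')\le C,\qquad|q_t^i-q_s^i|\le|\xi^i|+C .
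\]
By \eqref{eq:K}, it follows that
\begin{equation}\label{eq:shift}
\begin{gathered}
K(y-q_t^i)\le Ce^{|\xi^i|}K(y-q_s^i),\\
|K(y-q_t^i)-K(y-x^i)|\le C\ell^{-1/2}(1+|\xi^i|)e^{|\xi^i|}K(y-x^i).
\end{gathered}
\end{equation}
Thus $\rho_t\le CR$ and $|\rho_t-\rho_0|\le C\ell^{-1/2}R$. By \eqref{eq:sqrt} and Jensen's inequality, $|\Sigma_t^{\rm pot}|\le C\sqrt{\rho_t}$. With Lemma~\ref{lem:pressure} and \eqref{eq:K}, we get
\begin{equation}\label{eq:point}
|E_t^{\rm pot}|\le C\sqrt R,\qquad\|\dv\Sigma\|_2\le CQ\ell^{-1/2}.
\end{equation}

Split $E_t^{\rm kin}=E_t'+E_t''$, where
\[
E_t'=\sum_iK(\cdot-q_t^i)(\xi^i\otimes\xi^i-\Id),\qquad E_t''=\sum_iK(\cdot-q_t^i)(p_t^i\otimes p_t^i-\xi^i\otimes\xi^i).
\]
Replacing $q_t^i$ by $x^i$ in $E_t'$ costs at most $C\ell^{-1/2}R$. What remains is a sum of conditionally independent centred terms, whose squared $\|\cdot\|_2$-norm is at most $C\int K^2\le C\ell^{-d}$. The field $\mathsf j$ is a sum of the same kind. So
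\begin{equation}\label{eq:fluct}
\|E_t'\|_2\le CQ\ell^{-1/2},\qquad\|\mathsf j\|_2^2\le C\ell^{-d}.
\end{equation}
For any configuration $q$, Assumption~\ref{a2} gives
\[
\sum_iK(y-q^i)|\nabla_iU(q)|^2\le C\int K(y-y')\sum_i|\nabla_iu(q-y')|^2\,\rmd y'\le C .
\]
Therefore, by \eqref{eq:shift} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Epp}
|E_t''(y)|\le C\int\sum_iK(y-q_t^i)(1+|\xi^i|)|\nabla_iU(q_s)|\,\tau(\rmd s)\le C\sqrt{R(y)} .
\end{equation}

\medskip\noindent\textbf{Step 3: bounds in $L^1$.}
By the last bound in \eqref{eq:K} and by \eqref{eq:sqrt}, both $\|\Sigma_t^{\rm pot}-\sigma^\square_{q_t}\|_1$ and $\|\rho_t-\rho^\square_{q_t}\|_1$ are $O(\ell^{-1/2})$. Since $P$ is Lipschitz, \eqref{eq:locS} for $\nu_t$ and \eqref{eq:inter} give
\[
\|E_t^{\rm pot}\|_1\le C(\ell^{-1/6}+\ell^{1/6}\Gamma\kappa).
\]
By (F2) and \eqref{eq:inter}, we can construct $\zeta\sim\gamma$, independent of $q_t$, with $\E|p_t-\zeta|^2\le Cn\kappa$. Replacing $p_t$ by $\zeta$ in $E_t^{\rm kin}$ costs at most $|\T|^{-1}\E[|p_t-\zeta|(|p_t|+|\zeta|)]\le C\sqrt\kappa$ in $\|\cdot\|_1$. What remains is again a sum of conditionally independent centred terms. Hence
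\[
\|E_t^{\rm kin}\|_1\le C(\ell^{-d/2}+\sqrt\kappa)\le C(\ell^{-1/6}+\ell^{1/6}\kappa).
\]

\medskip\noindent\textbf{Step 4: the bound in $L^2$.}
Write $\Sigma-P(\rho_0)\Id=E_1+E_2$. Here $E_2$ collects the time averages of $E_t''$ and $E_t^{\rm pot}$, while $E_1$ collects that of $E_t'$ and the terms arising from $\rho_t-\rho_0$. Steps 2 and 3 show that
\[
\|E_1\|_2\le CQ\ell^{-1/2},\qquad\|E_2\|_4^4\le CQ^2,\qquad\|E_2\|_1\le C(Q\ell^{-1/6}+\ell^{1/6}\Gamma\kappa).
\]
Using $|E_2|^2\le s|E_2|+s^{-2}|E_2|^4$ with $s=\ell^{1/18}$, we obtain
\begin{equation}\label{eq:L2}
\|\Sigma-P(\rho_0)\Id\|_2^2\le C\big(Q^2\ell^{-1/9}+\ell^{2/9}\Gamma\kappa\big).
\end{equation}

\medskip\noindent\textbf{Step 5: conclusion.}
The function $\Phi$ is half the squared $H^{-1}$ norm of $\rho-\bar\rho$. The squared $H^{-1}$ norm of a divergence $\dv F$ is at most $\av{|F|^2}$. Moreover, $\E[\mathsf j|x]=0$. Hence \eqref{eq:law} gives
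\[
\E\Phi(q_T)-\E\Phi(x)\le\tfrac{T^2}2\E\av{\nabla^2w:\Sigma}+T^2\|\mathsf j\|_2^2+\tfrac{T^4}4\|\dv\Sigma\|_2^2 .
\]
Put $G=\E\av{\Psi(\rho_0)}$. Since $-\Delta w=\rho_0-\bar\rho$ has mean zero,
\[
\E\av{\nabla^2w:P(\rho_0)\Id}=-G,\qquad\|\nabla^2w\|_2=\|\rho_0-\bar\rho\|_2\le Q .
\]
By \eqref{eq:L2} and Young's inequality,
\[
\E\av{\nabla^2w:\Sigma}\le-G+\ell^{-1/18}Q^2+\ell^{1/18}\|\Sigma-P(\rho_0)\Id\|_2^2\le-G+C\big(\ell^{-1/18}Q^2+\ell\,\Gamma\kappa\big).
\]
The remaining two terms are $O(T^2Q^2/\ell)$, by \eqref{eq:point} and \eqref{eq:fluct}. Finally, $Q^2\le C(1+G)$ by \eqref{eq:Psi}. For $\ell\ge\ell_0$, the multiples of $G$ in the error terms are absorbed by half of the negative term.
\end{proof}

\section{Proofs of main results}\label{sec:proofmain}

\subsection{Proof of the entropy bounds}\label{sec:pf1}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\iota_k=\cI(\nu\pi_h^k|\mu)/n$. Since $|U|\le Cn$ and $|\nabla U|^2\le Cn$, we have $\mathcal L(\nu)\le Cn(1+\mathcal A(\nu))$. Summing \eqref{eq:diss} and using $h\le T$ gives
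\begin{equation}\label{eq:avgI}
\frac1m\sum_{k<m}\iota_k\le\frac{16\mathcal L(\nu)}{nmT^2}+\frac{Ch^2}T\le C\delta .
\end{equation}
Set $\ell_*=(\log(1/\delta)/(8L))^{1/d}$, so that $\exp(2L\ell_*^d)=\delta^{-1/4}$.

If $S\le\ell_*$, then (F3) on the whole torus gives $\cH(\cdot|\mu)\le\ell_*^2\delta^{-1/4}\cI(\cdot|\mu)$. The first bound of the theorem then follows from \eqref{eq:avgI}.

If $S>\ell_*$, define $\ell$ by $\ell+2=S/\lceil S/\ell_*\rceil\in[\ell_*/2,\ell_*]$. For small $\delta_0$ we have $\ell\ge\ell_0$, and
\[
\ell^{-1/18}+\ell\,\Gamma\delta\le\ell^{-1/18}+\ell_*^3\delta^{3/4}\le C\mathcal R(\delta).
\]
Let $G_k=\E\av{\Psi(\rho_{\mathbf X_k})}$. Sum the inequality of Lemma~\ref{lem:virial} over $k<m$, and use $\Phi\ge0$ and \eqref{eq:avgI}. This gives
\begin{equation}\label{eq:avgG}
\frac1m\sum_{k<m}G_k\le\frac{4\nu(\Phi)}{mT^2}+C\big(\ell^{-1/18}+\ell\,\Gamma\delta\big)\le C\mathcal R(\delta).
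\end{equation}

It remains to pass from $\rho$ to $\rho^\square$, both evaluated at $\mathbf X_k$. The two fields have spatial average $\bar\rho$, and \eqref{eq:K} gives $\rho^\square\le C\rho$ and $\|\rho^\square-\rho\|_1\le C\ell^{-1/2}$. By \eqref{eq:Psi} and the Cauchy--Schwarz inequality,
\[
\E\av{\tilde f(\rho^\square)}\le\E\av{\tilde f(\rho)}+\|f(\rho^\square)-f(\rho)\|_1\le G_k/\bar\rho+C\ell^{-1/4}(1+\|\rho\|_2)\le C(G_k+\ell^{-1/4}).
\]
Insert this in \eqref{eq:locH}, average over $k$, and apply \eqref{eq:avgI} and \eqref{eq:avgG}. This proves the first bound.

For the second, \eqref{eq:diss} gives $\cH(\nu\pi_h^m|\mu)\le\cH(\nu\pi_h^k|\mu)+CmTh^2n$ for every $k<m$. Average over $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bias}]
Lift \eqref{eq:verlet} to $\R^{dn}$. At grid times,
\[
q_t=x+t\xi-\int_{[0,t]}(t-s)\nabla U(q_s)\,\tau(\rmd s).
\]
By \eqref{eq:Ubounds} and \eqref{eq:T}, the operator norm of $\partial_\xi q_t$ is at most $2T$, and that of $\partial_\xi q_T-T\,\Id$ is at most $T/20$. So $\xi\mapsto q_T$ is a bi-Lipschitz diffeomorphism, and $\pi_h$ has a density on $\T^n\times\T^n$ that is bounded below by a positive constant. By Doeblin's theorem, $\mu_h$ exists and is unique, and $\mathsf m\pi_h^k\to\mu_h$ in total variation. Apply Theorem~\ref{thm:main} with $\nu=\mathsf m$ and let $m\to\infty$ at fixed $n$. Then $\delta\to h$, and the claim follows from the lower semicontinuity of relative entropy.
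\end{proof}

\subsection{Proofs of the bounds for ergodic averages}\label{sec:pf2}

\begin{proof}[Proof of Theorem~\ref{thm:obs}]
For an interval $J=[a_-,a_+]$ and $t>0$,
\[
e^{t|\T|\dist(\bar g,J)}\le1+e^{t|\T|(\bar g-a_+)}+e^{-t|\T|(\bar g-a_-)} .
\]
The function $\dist(\cdot,J)$ is convex. So (F1) and Theorem~\ref{thm:main} give
\begin{equation}\label{eq:dist}
\E_\nu\dist(A_m\bar g,J)\le\frac1t\Big(C\mathcal R(\delta)+\frac{\log3}{|\T|}+\max\big\{0,\ \Lambda_n(t)-ta_+,\ \Lambda_n(-t)+ta_-\big\}\Big).
\end{equation}
Take $J=J_g$. Choose $t$ so small that the maximum, computed with $\Lambda$ in place of $\Lambda_n$, is at most $\epsilon t/4$. Then choose $n_0$ large and $\delta_1$ small. This proves \eqref{eq:obs}.

If $J_g$ is a single point, then $\mu(\bar g)=\Lambda_n'(0)\to\Lambda'(0)$ by convexity. The bound on the bias for large $n$ thus follows from \eqref{eq:obs}. For the finitely many remaining $n$, it follows from Theorem~\ref{thm:main} and Pinsker's inequality. Letting $m\to\infty$ gives the bound for $\mu_h$.
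\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pressure}]
Identify $\T$ with $B=[0,S)^d$. Then $\mu\le e^{CS^{d-1}}\mu_{B,n}$. As in the proof of \eqref{eq:locS}, the matrix $|\T|(\mathsf P-P(\bar\rho)\Id)$ differs from $Y_B$ by $O(nS^{-1/2})$. By (F1) and \eqref{eq:expmom}, for $0<t\le1/2$,
\[
\E_\nu\big|\mathsf P(\mathbf X_k)-P(\bar\rho)\Id\big|\le\frac Ct\Big(\frac{\cH(\nu\pi_h^k|\mu)}n+t^2+S^{-1/3}\Big).
\]
Average over $k$, apply Theorem~\ref{thm:main}, and take $t=(\mathcal R(\delta)+S^{-1/3})^{1/2}/4$.
\end{proof}

\appendix
\section{Approximation of pair potentials}

We prove Theorem~\ref{thm:pair}. In this appendix, constants may depend on $W$ but not on $L$. For an energy function $\cE$ and $|t|\le1$, let
\[
\cZ_k(\cE)=\int_{\T^k}e^{-\cE+t|\T|\bar g}\,\rmd x .
\]
It suffices to find, for each $\epsilon'>0$, an energy density $u$ that satisfies both assumptions, property (i), and
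\begin{equation}\label{eq:approx}
|\log\cZ_n(U)-\log\cZ_n(U^W)|\le\epsilon'|\T|\qquad\text{for all }n\text{ and }|t|\le1 .
\end{equation}
Indeed, \eqref{eq:approx} gives $|\Lambda_n-\Lambda_n^W|\le2\epsilon'$ on $[-1,1]$. Since $\epsilon'$ is arbitrary, $\Lambda^W$ exists. For (ii), use \eqref{eq:dist} with $J=J_g^W$. Choose $t$ for $\Lambda^W$ as before, then $\epsilon'=\epsilon t/16$, and finally $n_0$ and $\delta_1$.

Write $W=W_+-W_-$, where $W_\pm\ge0$ are even and supported in $B_{1/4}$, and $W_-$ is smooth. Take $W_-=0$ if $W\ge0$. Let $\theta_0$ be a smooth probability density supported in $B_{1/4}$. For an even $V\in\mathcal C^3(\R^d)$ supported in $B_{1/4}$, set
\[
v_V(\omega)=\tfrac12\sum_{i\ne j}\theta_0(\omega_i)V(\omega_i-\omega_j),\qquad\text{so that}\qquad\int v_V(x-y)\,\rmd y=U^V(x).
\]
Let $W_r$ be even and $\mathcal C^3$ on $\R^d$, with $0\le W_r\le W_+$ and $W_r=W_+$ outside $B_r$. With the notation of Remark~\ref{rem:ex}, define
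\[
u_-=-\chi(N/M_1)\,v_{W_-},\qquad u_+=\chi(N/M)\,v_{W_r}+c_M\big(1-\chi(N/M)\big),
\]
where $c_M=\sup_{N\le2M}v_{W_r}\le C_rM^2$. Then $u=u_++u_-$ satisfies both assumptions. It satisfies (i) if $r\le\epsilon$ and $M,M_1\ge1/\epsilon$. Also, $u_+=c_M-\chi(N/M)(c_M-v_{W_r})$ does not decrease when a point is added. We pass from $U^W$ to $U$ through
\[
\cE_1=U^{W_+}+\int u_-,\qquad\cE_2=U^{W_r}+\int u_-,\qquad\cE_3=U .
\]

\emph{An insertion bound.} Given at most $n$ particles, call $y\in\T$ \emph{good} if there are at most $k_0$ particles within distance two of $y$ and none within distance $r_0$. By Markov's inequality, there are $k_0$ and $r_0$, depending only on $d$ and $\bar\rho$, such that the good points always fill half of the torus. If adding a particle at a good point raises $\cE$ by at most $C'$, then
\begin{equation}\label{eq:insert}
\cZ_{k+1}(\cE)\ge e^{-C'-C}|\T|\,\cZ_k(\cE)\qquad\text{for }k<n .
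\end{equation}

\emph{Truncating the attraction.} We may assume $W_-\ne0$. Among $k$ points in a unit ball, with $k$ large, at least $k/2$ pairs are at distance $O(k^{-1/d})$, by the pigeonhole principle. Therefore
\[
\int\#(x-y)^{1+a/d}\,\rmd y\le C\big(U^{W_+}+|\T|\big).
\]
Since $a>d$ and $U^{W_-}\le C\int\#^2$, it follows that $U^{W_-}\le\frac12U^{W_+}+C|\T|$.

Let $\tilde\E$ denote expectation under the probability measure proportional to $e^{-U^W+t|\T|\bar g}$. Its entropy relative to $\mathsf m$ is nonnegative, so \eqref{eq:insert} gives
\[
\tilde\E\big[U^W-t|\T|\bar g\big]\le-\log\big(|\T|^{-n}\cZ_n(U^W)\big)\le C|\T| .
\]
Hence $\tilde\E U^{W_+}\le C|\T|$. By Jensen's inequality,
\[
0\le\log\frac{\cZ_n(U^W)}{\cZ_n(\cE_1)}\le\tilde\E[\cE_1-U^W]\le C\,\tilde\E\int\#^2\,1_{\{\#>M_1\}}\le CM_1^{1-a/d}|\T| .
\]
Fix $M_1$ so large that this is at most $\epsilon'|\T|/3$.

\emph{Smoothing the core and saturating the repulsion.} Let $M\ge k_0+1$, and let $\cE$ be a convex combination of $\cE_1$ and $\cE_2$, or of $\cE_2$ and $\cE_3$. Adding a particle lowers $\cE$ by at most $C_1$, and adding it at a good point raises $\cE$ by at most $C_1$. Here $C_1$ depends on $M_1$, but not on $r$ or $M$. By \eqref{eq:insert}, the $j$-point correlation functions of the measure proportional to $e^{-\cE+t|\T|\bar g}$ are therefore at most $z^j$, with $z$ independent of $n$, $t$, $r$ and $M$.

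For $\cE=s\cE_1+(1-s)\cE_2$, the same argument bounds the two-point function by $z^2\exp(-sW_+-(1-s)W_r)$. Integrating the derivative of $\log\cZ_n$ in $s$ gives
\[
0\le\log\frac{\cZ_n(\cE_2)}{\cZ_n(\cE_1)}\le z^2|\T|\int\big(e^{-W_r}-e^{-W_+}\big)\le z^2|B_r|\,|\T| .
\]
Fix $r$ so small that this is at most $\epsilon'|\T|/3$.

Finally, $|\cE_3-\cE_2|\le C_r\int\#^2\,1_{\{\#>M\}}$. The correlation bounds give $\E e^{\#}\le\exp((e-1)z|B_1|)$ along the interpolation between $\cE_2$ and $\cE_3$. Hence $|\log\cZ_n(\cE_3)-\log\cZ_n(\cE_2)|\le\epsilon'|\T|/3$ for large $M$. This proves \eqref{eq:approx}. \qed

\end{document}
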